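\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\ns}{|\nabla|^{s}}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Inter-critical NLS: a direct proof of scattering]{Inter-critical NLS: \\ a direct proof that critical bounds imply scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
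A theorem of Murphy states that, for a range of defocusing inter-critical nonlinear Schr\"odinger equations in dimensions three to five, every solution that remains bounded in the critical Sobolev space is global and scatters. We give a short proof that does not use concentration-compactness. It also shows that the scattering size is at most doubly exponential in a power of the critical norm.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent The subject of this paper is the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
\left\{\begin{array}{l} (i\partial_t+\Delta)u=F(u):=|u|^pu \\ u(0,x)=u_0(x)\end{array}\right.
\end{equation}
for a complex-valued function $u$ on $\R_t\times\R_x^d$. The rescaling $u(t,x)\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ sends solutions to solutions and preserves the $\dot H_x^{s_c}$-norm, where $s_c:=\frac d2-\frac2p$. We work in the \emph{inter-critical} range $0<s_c<1$, in which neither the mass nor the energy is scale-invariant.

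\begin{definition}[Solution]\label{solution}
Let $I$ be an interval containing $0$. We call $u:I\times\R^d\to\C$ a \emph{solution} if $u\in C_t\dot H_x^{s_c}\cap L_{t,x}^{p(d+2)/2}$ on each compact subinterval of $I$ and
$$u(t)=e^{it\Delta}u_0-i\int_0^te^{i(t-\tau)\Delta}F(u(\tau))\,d\tau\quad\text{for }t\in I.$$
A solution with no proper extension has \emph{maximal lifespan}, and one with $I=\R$ is \emph{global}.
\end{definition}

The \emph{scattering size} of $u$ on $I$ is
$$S_I(u):=\int_I\int_{\R^d}|u(t,x)|^{\frac{p(d+2)}2}\,dx\,dt.$$
A global solution \emph{scatters} if $e^{-it\Delta}u(t)$ converges in $\dot H_x^{s_c}$ both as $t\to\infty$ and as $t\to-\infty$. The following is the inter-critical case of a conjecture stated in \cite{KV}.

\begin{conjecture}\label{conj}
Let $0<s_c<1$. Every maximal-lifespan solution to \eqref{nls} that lies in $L_t^\infty\dot H_x^{s_c}$ is global and scatters, and its scattering size is bounded in terms of this norm alone.
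\end{conjecture}

The models for Conjecture~\ref{conj} are the scattering theorems for the energy-critical equation (see \cite{B99, Tao, CKSTT08, Visan}, among others) and the mass-critical equation (see \cite{Dodson}), where a conservation law supplies the bound. Kenig--Merle \cite{KM} proved the conjecture for $(d,s_c)=(3,\frac12)$. Murphy \cite{Murphy} then proved it for
\begin{equation}\label{murphy range}
\tfrac12\leq s_c\leq\tfrac34\ \ (d=3),\qquad \tfrac12\leq s_c<1\ \ (d=4),\qquad\tfrac12<s_c<1\ \ (d=5).
\end{equation}
Further non-radial results are due to Murphy \cite{Murphy2}, Xie--Fang \cite{XF}, Gao--Zhao \cite{GZ} and, for $d=3$ and $\frac34<s_c<1$, Liu--Xu \cite{LX}. For the three-dimensional cubic equation, scattering is now known without any a priori bound for radial data in $\dot H_x^{1/2}$ \cite{CSSWZ} and for general data in $H_x^\sigma$ with $\sigma>\frac12$ \cite{SZ}.

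To our knowledge, every existing proof of Conjecture~\ref{conj} in the range \eqref{murphy range} goes through a minimal counterexample. In \cite{Murphy}, the counterexample is built from a profile decomposition, a stability theorem, and a decoupling lemma for nonlinear profiles. It is then excluded by a long-time Strichartz estimate (proved by induction on frequency), a negative-regularity argument for frequency cascades, and a frequency-localized interaction Morawetz inequality with eleven error terms.

Our purpose is to give a direct proof. It uses no profiles, no almost periodic solutions, no induction on frequency, and no bilinear estimates, and its Morawetz inequality has a single error term. It applies whenever
\begin{equation}\label{constraints}
d\in\{3,4,5\},\qquad \tfrac12\leq s_c<1,\qquad 1<p<3.
\end{equation}
For $d\in\{4,5\}$ this is exactly \eqref{murphy range}, while for $d=3$ it is the larger range $\frac12\leq s_c<\frac56$. Thus the following result contains the main theorem of \cite{Murphy} and makes its bound explicit.

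\begin{theorem}\label{main}
Assume \eqref{constraints}. If $u:I\times\R^d\to\C$ is a maximal-lifespan solution to \eqref{nls} and $\|u\|_{L_t^\infty\dot H_x^{s_c}(I\times\R^d)}\leq E$ for some $E\geq2$, then $I=\R$, the solution scatters, and
$$S_\R(u)\leq\exp\exp(E^C),\qquad C=C(d,p).$$
\end{theorem}

Apart from textbook inequalities, the proof quotes only the Strichartz estimates, the fractional product and chain rules, and global existence for $H_x^2$ data. No result of \cite{Murphy} is used.

\subsection{Outline of the proof of Theorem \ref{main}}
We cut a compact time interval into pieces $I_j$ on which a scale-invariant spacetime norm of $u$ has a fixed small value. The task is to count the pieces. We first discard the boundedly many on which the free evolution from either endpoint is appreciable. Given a run of consecutive remaining pieces, we rescale so that a \emph{shortest} one is $[0,1]$. By time reversal, it is enough to count the pieces that follow it.

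The pigeonhole principle gives a small frequency $N$, bounded below in terms of $E$, such that $u(0)$ is small at frequencies between $N^4$ and $N$. Let $v$ be the exact solution to \eqref{nls} whose data is the part of $u(0)$ below frequency $N$. Then $v$ is small in spacetime norms until time $N^{-5}$, while $w=u-v$ starts with $L_x^2$-norm at most $EN^{-s_c}$. In the Strichartz space $Z=L_t^3L_x^{6d/(3d-4)}$ we prove
$$\|w\|_{Z([0,N^{-5}])}\lesssim_EN^{-s_c}\qquad\text{and}\qquad\|w\|_{Z(I_j)}\gtrsim_E|I_{j+1}|^{s_c/2}.$$
The upper bound comes from an interaction Morawetz inequality for $w$ (Sections~\ref{morawetz section} and~\ref{lts section}), and the lower bound from the dispersive estimate (Section~\ref{count section}). Together they give $\sum|I_j|^{3s_c/2}\lesssim_EN^{-3s_c}$. This shows that the run ends before time $N^{-5}$ and, since $|I_j|\geq1$, it bounds the number of pieces.

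Many of the ingredients have a history. The subdivision, the discarded intervals, and the improved behavior of the distant part of the Duhamel integral come from Tao's version \cite{Tao} of Bourgain's argument \cite{B99} for the radial energy-critical equation. Bulut \cite{Bulut} adapted that method to radial supercritical solutions with bounded critical norm. Normalizing at an extremal scale is familiar from the study of minimal counterexamples \cite{KTV}. Evolving one piece of the data by the full equation goes back to Calder\'on \cite{Calderon} and Bourgain \cite{B98}; a small solution is subtracted at critical regularity in \cite{DodsonWave, CSSWZ}.

The interaction Morawetz inequality is due to Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT04}; see \cite{TVZ, Visan} for higher dimensions and \cite{SSW} for a version for a perturbed equation. Coupling it to Strichartz estimates and to an almost conserved mass follows \cite{CKSTT08, Visan}; see also \cite{LX}. The spaces $Z$ and $X^3$ below, and the device of estimating $Z$ by interpolation from negative regularity, appear in \cite[Section~7]{Murphy}. What we add is the combination of a pigeonholed frequency gap, an exact low-frequency solution, and the shortest interval, which makes minimality unnecessary.

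\section{Notation and useful lemmas}

\subsection{Some notation}
From now on we assume \eqref{constraints} and write $s=s_c$, so that $\frac2p=\frac d2-s$. The constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $d$ and $p$. We always have $E\geq2$, and $A\lesssim_EB$ means $A\leq E^CB$. We write $\|f\|_r$ for the norm in $L^r(\R^d)$ and $r'$ for the dual exponent. In spacetime norms we display only the time interval.

We identify $\C$ with $\R^2$ and set $z\cdot\zeta=\Re(z\bar\zeta)$. Then $F$ is the gradient of $\frac1{p+2}|z|^{p+2}$, so its real derivative $F'(z)$ is a symmetric matrix. As $p>1$, we have $F\in C^2$, with $|F'(z)|\lesssim|z|^p$ and $|F''(z)|\lesssim|z|^{p-1}$.

\subsection{Basic harmonic analysis}
We begin with the fractional calculus of Christ--Weinstein \cite{CW}; see also \cite[Chapter~2]{Taylor}.

\begin{lemma}[Product and chain rules]\label{calculus}
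Let $r,r_1,\dots,r_4\in(1,\infty)$ satisfy $\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$. Then
$$\|\ns(fg)\|_r\lesssim\|f\|_{r_1}\|\ns g\|_{r_2}+\|\ns f\|_{r_3}\|g\|_{r_4}.$$
If $G\in C^1(\R^2)$ satisfies $G(0)=0$ and $|G'(z)|\lesssim|z|^\gamma$ for some $\gamma>0$, then
$$\|\ns G(f)\|_r\lesssim\||f|^\gamma\|_{r_1}\|\ns f\|_{r_2}.$$
\end{lemma}

Two exponents will recur:
$$r_0:=\tfrac{6d}{3d-4}\qquad\text{and}\qquad b:=\tfrac{2d}{d+2+s}>1.$$
Complex interpolation of Bessel potential spaces \cite[Theorem~6.4.5]{BL} and Sobolev embedding give, respectively,
\begin{equation}\label{interp}
\|f\|_{r_0}^3\lesssim\|\jap{\nabla}^{-s/2}f\|_{\frac{2d}{d-2}}^2\|f\|_{H^s}\qquad\text{and}\qquad\|\jap{\nabla}^{-s/2}f\|_{\frac{2d}{d+2}}\lesssim\|f\|_b.
\end{equation}

The Morawetz inequality will control the time integral of
$$m(f):=\sup_{x\in\R^d,\ R>0}R^{-3}\Big(\int_{|y-x|\leq R}|f(y)|^2\,dy\Big)^2.$$
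The next lemma converts this into control of the nonlinearity. Its first step is a refined Sobolev inequality in the spirit of \cite{GMO}, proved by Hedberg's method \cite{Hedberg}.

\begin{lemma}[Refined Sobolev estimate]\label{refined}
Let $\theta=\frac1{16}$. For $f\in H^s(\R^d)$,
$$\|F(f)\|_b^2\lesssim\|f\|_{r_0}^{3(1-\theta)}\,m(f)^\theta\,\|f\|_{H^s}^{2p-1-\theta}.$$
\end{lemma}

\begin{proof}
Define $g\geq0$ by $g(x)^2=\int|f(x)-f(y)|^2|x-y|^{-d-2s}\,dy$, so that $\|g\|_2\lesssim\|f\|_{\dot H^s}$ by Plancherel. Put $\beta=\frac d2-\frac34$. Averaging $|f(x)|\leq|f(y)|+|f(x)-f(y)|$ over $|y-x|\leq R$ and using Cauchy--Schwarz, we get
$$|f(x)|\lesssim R^{-\beta}m(f)^{1/4}+R^sg(x).$$
Optimizing in $R$ gives $|f|^{\beta+s}\lesssim m(f)^{s/4}g^\beta$. Therefore
\begin{equation}\label{hedberg}
\|f\|_\ell^\kappa\lesssim m(f)\|f\|_{\dot H^s}^{\kappa-4},\qquad\text{where}\quad\ell=\tfrac{2(\beta+s)}\beta,\quad\kappa=\tfrac{4(\beta+s)}s.
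\end{equation}

Now let $\gamma=2p-1-\frac{2(d-1)}s\theta$, which is positive by \eqref{constraints}. H\"older's inequality gives
\begin{equation}\label{holder}
\|F(f)\|_b^2=\|f\|_{b(p+1)}^{2p+2}\leq\|f\|_{r_0}^{3(1-\theta)}\Big(\|f\|_\ell^\kappa\,\|f\|_2^{\frac{1-s}s}\Big)^\theta\|f\|_{\frac{dp}2}^\gamma.
\end{equation}
Indeed, the powers on the right add up to $2p+2$. To check the Lebesgue exponents, set $h(r)=\frac dr-\frac2p$. Then $h(\frac{dp}2)=0$, $h(2)=s$, and $\kappa h(\ell)=4s-3$, and the required relation follows from
$$(2p+2)\,h\big(b(p+1)\big)=3h(r_0)=\kappa h(\ell)+\tfrac{1-s}sh(2)=3s-2.$$
To conclude, insert \eqref{hedberg} and the embedding $H^s\subset L^2\cap L^{dp/2}$ into \eqref{holder}.
\end{proof}

\subsection{Strichartz estimates}
The free evolution obeys the dispersive estimate
\begin{equation}\label{dispersive}
\|e^{it\Delta}f\|_r\lesssim|t|^{-(\frac d2-\frac dr)}\|f\|_{r'}\qquad(2\leq r\leq\infty).
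\end{equation}
A pair $(q,r)$ is \emph{admissible} if $2\leq q\leq\infty$ and $\frac2q+\frac dr=\frac d2$.

\begin{lemma}[Strichartz, \cite{KT}]
For admissible $(q,r)$ and $(\tilde q,\tilde r)$, any interval $I$, and any $t_0\in I$,
$$\Big\|e^{i(t-t_0)\Delta}f+\int_{t_0}^te^{i(t-\tau)\Delta}G(\tau)\,d\tau\Big\|_{L_t^qL_x^r(I)}\lesssim\|f\|_2+\|G\|_{L_t^{\tilde q'}L_x^{\tilde r'}(I)}.$$
When the right side is finite, the function on the left belongs to $C_tL_x^2$.
\end{lemma}

The pair $(3,r_0)$ is admissible; we write $Z=L_t^3L_x^{r_0}$ and $Z'=L_t^{3/2}L_x^{r_0'}$. We let $\dot S^s$ be the space of $u\in C_t\dot H_x^s$ for which
$$\|u\|_{\dot S^s}:=\|\ns u\|_{L_t^\infty L_x^2}+\|\ns u\|_{L_t^2L_x^{2d/(d-2)}}<\infty.$$
This norm controls every admissible norm of $\ns u$. For $3\leq q\leq\infty$ we define the scale-invariant space
$$X^q:=L_t^qL_x^k,\qquad\text{where}\quad\tfrac2q+\tfrac dk=\tfrac2p.$$
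Here $k<\infty$, because $p<3$. The family includes $X^\infty=L_t^\infty L_x^{dp/2}$ and $L_{t,x}^{p(d+2)/2}$. By Sobolev embedding and H\"older's inequality,
\begin{equation}\label{embedding}
\|u\|_{X^q}\lesssim\|u\|_{\dot S^s}\qquad\text{and}\qquad\|u\|_{X^q}\leq\|u\|_{X^3}^{3/q}\|u\|_{X^\infty}^{1-3/q}.
\end{equation}
Finally, for $3\leq q<\infty$, let $(q_1,r_1)$ be the admissible pair with $\frac2{q_1}=1-\frac pq$, and set
$$\|G\|_{Y^q}:=\|\ns G\|_{L_t^{q_1'}L_x^{r_1'}}.$$
By Strichartz, the Duhamel integral maps $Y^q$ to $\dot S^s$.

\begin{lemma}[Nonlinear estimates]\label{nonlinear}
For $3\leq q<\infty$,
\begin{align}
\|F(u)\|_{Y^q}&\lesssim\|u\|_{X^q}^p\|u\|_{\dot S^s},\label{nl1}\\
\|F(u)-F(v)\|_{Y^q}&\lesssim\big(\|u\|_{X^q}+\|v\|_{X^q}\big)^{p-1}\big(\|u\|_{\dot S^s}+\|v\|_{\dot S^s}\big)\|u-v\|_{\dot S^s}.\label{nl2}
\end{align}
\end{lemma}

\begin{proof}
We have $\frac1{q_1'}=\frac pq+\frac1{q_1}$ and $\frac1{r_1'}=\frac pk+\frac1{r_1}$, so \eqref{nl1} follows from the chain rule and H\"older in time. For \eqref{nl2}, write $F(u)-F(v)=\int_0^1F'(f)g\,d\lambda$, with $g=u-v$ and $f=v+\lambda g$. Lemma~\ref{calculus} gives
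$$\|\ns(F'(f)g)\|_{r_1'}\lesssim\|f\|_k^p\|\ns g\|_{r_1}+\|f\|_k^{p-1}\|\ns f\|_{r_1}\|g\|_k.$$
Now use H\"older in time and \eqref{embedding}.
\end{proof}

\section{Local well-posedness}

The results of this section are standard (cf. \cite{CazW}). We include the short proofs.

\begin{proposition}[Local theory]\label{lwp}
Two solutions that agree at one time agree on their common lifespan. Moreover, there exists $c_0>0$ with the following property. If $I\ni0$ is a compact interval and
$$\|\phi\|_{\dot H^s}\leq E,\qquad\|e^{it\Delta}\phi\|_{X^3(I)}\leq\eps,\qquad\eps^{p-1}E\leq c_0,$$
then there is a solution $v$ on $I$ with $v(0)=\phi$, and
\begin{equation}\label{lwp bounds}
\|v\|_{X^3(I)}\leq2\eps,\qquad\|v\|_{\dot S^s(I)}\lesssim E,\qquad\|\nabla v\|_{X^3(I)}\lesssim\|\nabla\phi\|_{\dot H^s}.
\end{equation}
For two such data we have $\|v-\tilde v\|_{\dot S^s(I)}\lesssim\|\phi-\tilde\phi\|_{\dot H^s}$.
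\end{proposition}

\begin{proof}
Let $u,\tilde u$ be solutions on a compact interval $K$ that agree at some $t_0\in K$. Then $F(u),F(\tilde u)\in L_{t,x}^\sigma(K)$, where $\sigma=\frac{p(d+2)}{2(p+1)}\in(\frac{2(d+2)}{d+4},2)$. The admissible pair $(\tilde q,\sigma')$ has $\tilde q'<\sigma$, so H\"older in time and Strichartz show that $u-\tilde u\in L_{t,x}^{2(d+2)/d}(K)$. Using Strichartz again,
$$\|u-\tilde u\|_{L_{t,x}^{2(d+2)/d}(K)}\lesssim\big(S_K(u)+S_K(\tilde u)\big)^{\frac2{d+2}}\|u-\tilde u\|_{L_{t,x}^{2(d+2)/d}(K)}.$$
Thus $u=\tilde u$ if $K$ is short, and uniqueness follows.

For existence, equip $\{v:\|v\|_{X^3}\leq2\eps,\ \|v\|_{\dot S^s}\leq CE\}$ with the metric of $\dot S^s$. By Lemma~\ref{nonlinear}, on this complete space the Duhamel integral of $F(v)$ has $\dot S^s$-norm $O(c_0\eps)$ and Lipschitz constant $O(c_0)$. For small $c_0$, the contraction mapping principle gives the solution, the first two bounds in \eqref{lwp bounds}, and the Lipschitz dependence. Taking $\tilde\phi=\phi(\cdot+y)$, we obtain
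$$\|v(t,x+y)-v(t,x)\|_{X^3}\lesssim|y|\,\|\nabla\phi\|_{\dot H^s},$$
which gives the third bound.
\end{proof}

Since \eqref{nls} is defocusing and $p<\frac4{d-2}$, each $u_0\in H^2(\R^d)$ generates a global solution in $C_tH_x^2\cap C_t^1L_x^2$; see \cite{Kato} or \cite[Chapters~4--6]{Cazenave}. We call such solutions \emph{regular}. They satisfy Definition~\ref{solution}, because $H^2\subset L^2\cap L^{10}$ for $d\leq5$.

\begin{corollary}[Approximation]\label{approx}
A solution $u$ on a compact interval $K$ belongs to $\dot S^s(K)$, and is the limit in $\dot S^s(K)$ of regular solutions.
\end{corollary}

\begin{proof}
Take regular solutions $u_n$ with $u_n(0)\to u(0)$ in $\dot H^s$. Let $E=2+\sup_K\|u(t)\|_{\dot H^s}$ and define $\eps$ by $\eps^{p-1}E=c_0$. As $u(K)$ is compact in $\dot H^s$, there is $\tau>0$ such that $\|e^{it\Delta}u(t_0)\|_{X^3([-\tau,\tau])}\leq\eps/2$ for all $t_0\in K$. Whenever $u_n(t_0)\to u(t_0)$ in $\dot H^s$, Proposition~\ref{lwp} therefore gives both claims on $K\cap[t_0-\tau,t_0+\tau]$. Finitely many such steps cover $K$.
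\end{proof}

\section{The interaction Morawetz inequality for a difference}\label{morawetz section}

Let $u$ and $v$ be regular solutions. Their difference $w=u-v$ solves
$$(i\partial_t+\Delta)w=\N:=F(v+w)-F(v).$$
All the effects of $v$ will be measured by the single function
$$V:=(|v|+|\nabla v|)(|v|+|w|)^{p-1}.$$
Indeed, for $0\leq\lambda\leq1$ we have
\begin{equation}\label{taylor}
F'(v+\lambda w)=F'(\lambda w)+O(V).
\end{equation}
Since $\N=\int_0^1F'(v+\lambda w)w\,d\lambda$, it follows that
\begin{equation}\label{forcing}
\N=F(w)+O(V|w|).
\end{equation}

\begin{proposition}[Mass and Morawetz estimates]\label{morawetz}
Let $\Err=\int_0^T\int_{\R^d}V|w|^2\,dx\,dt$. With norms taken over $[0,T]$,
\begin{align}
\|w\|_{L_t^\infty L_x^2}^2&\lesssim\|w(0)\|_2^2+\Err,\label{mass}\\
\int_0^Tm(w(t))\,dt&\lesssim\|w\|_{L_t^\infty H_x^{1/2}}^2\big(\|w(0)\|_2^2+\Err\big).\label{mor}
\end{align}
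\end{proposition}

\begin{proof}
We sum over repeated indices. Set $\mu=|w|^2$ and $P_j=2\Im(\bar w\partial_jw)$. The equation for $w$ gives, in the sense of distributions,
\begin{align}
\partial_t\mu&=-\partial_jP_j+2\Im(\bar w\N),\label{local mass}\\
\partial_tP_j&=\partial_j\Delta\mu-4\partial_l(\partial_jw\cdot\partial_lw)+4\,\N\cdot\partial_jw-2\partial_j(\N\cdot w).\label{local momentum}
\end{align}
As $\bar wF(w)$ is real, \eqref{forcing} shows that $\Im(\bar w\N)=O(V|w|^2)$. Integrating \eqref{local mass} now proves \eqref{mass}.

To treat the last two terms of \eqref{local momentum}, we introduce
$$W=\tfrac1{p+2}\big(|v+w|^{p+2}-|v|^{p+2}\big)-F(v)\cdot w,\qquad B=\N-F'(v)w,\qquad\Pi=\N\cdot w-2W.$$
The symmetry of $F'(v)$ gives $\partial_jW=\N\cdot\partial_jw+B\cdot\partial_jv$, and hence
\begin{equation}\label{local momentum 2}
\partial_tP_j=\partial_j\Delta\mu-4\partial_l(\partial_jw\cdot\partial_lw)-2\partial_j\Pi-4B\cdot\partial_jv.
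\end{equation}
By Taylor's formula, $|B|\lesssim(|v|+|w|)^{p-1}|w|^2$, so $B\cdot\partial_jv=O(V|w|^2)$. Taylor's formula and \eqref{taylor} also give
\begin{equation}\label{pressure}
\Pi=\int_0^1(2\lambda-1)\big(F'(v+\lambda w)w\big)\cdot w\,d\lambda=\tfrac p{p+2}|w|^{p+2}+O(V|w|^2).
\end{equation}

For $\eps>0$, let $a(x)=(|x|^2+\eps^2)^{1/2}$, and denote its derivatives by subscripts. This weight is even and convex, with $|a_j|\leq1$, $|a_{jl}|\lesssim|x|^{-1}$, and
\begin{equation}\label{bilaplacian}
-\Delta\Delta a=\frac{(d-1)(d-3)}{a^3}+\frac{6(d-3)\eps^2}{a^5}+\frac{15\eps^4}{a^7}.
\end{equation}
By Hardy's inequality $\||x|^{-1}f\|_2\lesssim\|\nabla f\|_2$, multiplication by $a_j$ is bounded on $H^1$. It is also bounded on $L^2$, and hence on $H^{1/2}$. Interpolation likewise gives $\||x|^{-1/2}f\|_2\lesssim\|f\|_{H^{1/2}}$. Thus, uniformly in $y$ and $\eps$,
\begin{equation}\label{hardy}
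\Big|\int a_j(x-y)P_j(x)\,dx\Big|+\int\frac{\mu(x)}{|x-y|}\,dx\lesssim\|w\|_{H^{1/2}}^2.
\end{equation}
In particular, the action
$$M(t)=\iint\mu(t,y)\,a_j(x-y)\,P_j(t,x)\,dx\,dy$$
satisfies $|M|\lesssim\|w\|_2^2\|w\|_{H^{1/2}}^2$.

As $u$ and $v$ are regular, each term on the right of \eqref{local mass} and \eqref{local momentum 2} is a spatial derivative, of order at most three, of a function in $C_tL_x^1$. Since $a_j$ and all its derivatives are bounded, we may differentiate $M$ and integrate by parts. With the weight evaluated at $x-y$, we find
\begin{align*}
M'(t)={}&\iint(-\Delta\Delta a)\,\mu(x)\mu(y)\,dx\,dy\\
&+\iint a_{jl}\big[4\mu(y)(\partial_jw\cdot\partial_lw)(x)-P_j(x)P_l(y)\big]\,dx\,dy\\
&+\iint\mu(y)\big[2\Delta a\,\Pi(x)-4a_j\,(B\cdot\partial_jv)(x)\big]\,dx\,dy\\
&+2\iint\Im(\bar w\N)(y)\,a_j\,P_j(x)\,dx\,dy.
\end{align*}
The second line is nonnegative. To see this, let $Q$ be the nonnegative square root of the matrix $(a_{jl}(x-y))$. By Cauchy--Schwarz,
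$$a_{jl}P_j(x)P_l(y)\leq2\mu(y)|Q\nabla w(x)|^2+2\mu(x)|Q\nabla w(y)|^2,$$
and the two terms on the right have the same integral. By \eqref{pressure}, \eqref{hardy}, and our bounds on $B\cdot\partial_jv$ and $\Im(\bar w\N)$, the last two lines are at least $-C\|w\|_{H^{1/2}}^2\int V|w|^2\,dx$. Here we have dropped the nonnegative contribution of $|w|^{p+2}$. Integrating in time and using \eqref{mass}, we arrive at
$$\int_0^T\iint(-\Delta\Delta a)\,\mu(x)\mu(y)\,dx\,dy\,dt\lesssim\|w\|_{L_t^\infty H_x^{1/2}}^2\big(\|w(0)\|_2^2+\Err\big).$$

Now let $\eps\to0$. If $d=3$, then \eqref{bilaplacian} is a positive multiple of an approximate identity, so the spatial integral tends to a positive multiple of $\|w\|_4^4$. If $d\geq4$, its lower limit is at least $\iint|x-y|^{-3}\mu(x)\mu(y)\,dx\,dy$. Restricting to a ball (and using Cauchy--Schwarz when $d=3$), we see that each of these is $\gtrsim m(w)$. Fatou's lemma yields \eqref{mor}.
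\end{proof}

\section{Long-time Strichartz estimates}\label{lts section}

We next show that if $v$ is small, then $w$ obeys a Strichartz estimate that does not depend on the length of the time interval.

\begin{proposition}[Strichartz estimate for a difference]\label{lts}
There exists $C_0=C_0(d,p)$ such that the following holds with $\nu=E^{-C_0}$. Let $N>0$, let $u,v$ be regular solutions, and let $w=u-v$. Suppose that on $[0,T]$ we have
$$\|u\|_{L_t^\infty\dot H_x^s}+\|v\|_{L_t^\infty\dot H_x^s}+N^s\|w(0)\|_2\leq E,\qquad\|v\|_{X^3}+N^{-1}\|\nabla v\|_{X^3}\leq\nu.$$
Then $\|w\|_{Z([0,T])}\lesssim_EN^{-s}$.
\end{proposition}

\begin{proof}
By scaling we may take $N=1$. Let $T'\leq T$ and $z=\|w\|_{Z([0,T'])}$, which is finite because $w$ is regular enough to lie in $C_tL_x^{r_0}$. Suppose that
\begin{equation}\label{bootstrap}
\nu z^2\leq1.
\end{equation}
We take all norms over $[0,T']$; the implicit constants below do not depend on $\nu\leq1$.

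By H\"older and Sobolev embedding,
$$\|V\|_{L_t^3L_x^{3d/4}}\leq\big(\|v\|_{X^3}+\|\nabla v\|_{X^3}\big)\big(\|v\|_{X^\infty}+\|w\|_{X^\infty}\big)^{p-1}\lesssim_E\nu.$$
Since $\frac1{r_0'}=\frac4{3d}+\frac1{r_0}$, it follows that $\|Vw\|_{Z'}\lesssim_E\nu z\leq1$ and $\Err\lesssim_E\nu z^2\leq1$. As $s\geq\frac12$, Proposition~\ref{morawetz} gives
$$\|w\|_{L_t^\infty H_x^s}+\int_0^{T'}m(w(t))\,dt\lesssim_E1.$$
Lemma~\ref{refined} and H\"older in time then yield $\|F(w)\|_{L_t^2L_x^b}^2\lesssim_Ez^{3(1-\theta)}$.

We now apply Strichartz to $\jap{\nabla}^{-s/2}w$, splitting the forcing term as in \eqref{forcing}. Using both parts of \eqref{interp} and the boundedness of $\jap{\nabla}^{-s/2}$ on Lebesgue spaces, we obtain
\begin{align*}
z^3&\lesssim_E\|\jap{\nabla}^{-s/2}w\|_{L_t^2L_x^{2d/(d-2)}}^2\\
&\lesssim\|w(0)\|_2^2+\|Vw\|_{Z'}^2+\|F(w)\|_{L_t^2L_x^b}^2\lesssim_E1+z^{3(1-\theta)}.
\end{align*}
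Thus $z\leq E^{C_1}$ for some $C_1=C_1(d,p)$. If $C_0=2C_1+1$, this improves \eqref{bootstrap} to $\nu z^2\leq\frac12$. Since $z$ is continuous in $T'$ and vanishes at $T'=0$, the bound holds for $T'=T$.
\end{proof}

The pigeonhole principle supplies a suitable $v$ for any $u$, on a time interval much longer than the natural scale $N^{-2}$.

\begin{corollary}[High-low decomposition]\label{split}
Let $u$ be a regular solution with $\|u\|_{L_t^\infty\dot H_x^s([0,T])}\leq E$. Let $0<\delta\leq E^{-C}$, with $C$ sufficiently large, and put $L=\lfloor E^2\delta^{-2}\rfloor$. Then there exist $N\in[\delta^{4^L},\delta]$ and a decomposition $u=v+w$ on $I_*=[0,\min\{T,N^{-5}\}]$ such that
$$\|w\|_{Z(I_*)}\lesssim_EN^{-s}\qquad\text{and}\qquad\|v\|_{X^q(I_*)}\lesssim E\delta^{3/q}\quad\text{for }3\leq q<\infty.$$
The implicit constants do not depend on $\delta$.
\end{corollary}

\begin{proof}
The $L+1$ annuli $\{N^4<|\xi|\leq N\}$ with $N=\delta^{4^n}$, $0\leq n\leq L$, are disjoint. Hence for one such $N$, the sharp Fourier projection $\phi_1$ of $u(0)$ to the annulus satisfies $\|\phi_1\|_{\dot H^s}\leq\delta$. Let $\phi_2$ be the sharp projection of $u(0)$ to $\{|\xi|\leq N^4\}$, and let $v$ be the regular solution with data $\phi=\phi_1+\phi_2$.

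We use Strichartz for $\phi_1$, and Sobolev embedding at each fixed time for $\phi_2$:
$$\|e^{it\Delta}\phi\|_{X^3(I_*)}\lesssim\|\phi_1\|_{\dot H^s}+|I_*|^{\frac13}\|\phi_2\|_{\dot H^{s+2/3}}\leq\delta+N^{-\frac53}N^{\frac83}E\lesssim E\delta.$$
We also have $\|\phi\|_{\dot H^s}\leq E$ and $\|\nabla\phi\|_{\dot H^s}\leq N\delta+N^4E\lesssim NE\delta$. By Proposition~\ref{lwp},
$$\|v\|_{\dot S^s(I_*)}\lesssim E\qquad\text{and}\qquad\|v\|_{X^3(I_*)}+N^{-1}\|\nabla v\|_{X^3(I_*)}\lesssim E\delta.$$
The bound for $v$ now follows from \eqref{embedding}. Finally, $w(0)$ has frequencies $|\xi|>N$, so $N^s\|w(0)\|_2\leq E$. The bound for $w$ follows from Proposition~\ref{lts}, with $E$ replaced by a constant multiple of itself.
\end{proof}

\section{Spacetime bounds and scattering}\label{count section}

Theorem~\ref{main} will follow quickly from the next estimate.

\begin{proposition}[A priori bound]\label{apriori}
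If $u$ is a regular solution, $K=[T_-,T_+]$, and $\|u\|_{L_t^\infty\dot H_x^s(K)}\leq E$, then $\|u\|_{\dot S^s(K)}\leq\exp\exp(E^C)$.
\end{proposition}

Fix such a solution. We define $\rho$, $\alpha$, and $q$ by
$$\tfrac d\rho=\tfrac d2-2+s,\qquad\alpha=\tfrac{2(1-s)}{2-s},\qquad q=\tfrac3\alpha,$$
and write $X=X^q$. By \eqref{constraints}, we have $2<\rho\leq\infty$ and $0<\alpha<1$. These exponents are chosen for two reasons. First, $(p+1)\rho'=\frac{dp}2$, so \eqref{dispersive} and Sobolev embedding give the integrable decay
\begin{equation}\label{decay}
\|e^{i(t-\tau)\Delta}F(u(\tau))\|_\rho\lesssim E^{p+1}|t-\tau|^{s-2}\qquad\text{for }\tau\in K.
\end{equation}
Second, $\alpha\frac d{r_0}+(1-\alpha)\frac d\rho=\frac2p-\frac2q$, so H\"older gives
\begin{equation}\label{X holder}
\big\||f|^\alpha|g|^{1-\alpha}\big\|_X\leq\|f\|_Z^\alpha\|g\|_{L_t^\infty L_x^\rho}^{1-\alpha}.
\end{equation}

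Define $\eta$ by $\eta^{p-1}E=c$, where $c=c(d,p)>0$ is small; then $\eta^{-1}\lesssim_E1$. Suppose $J\subset K$ is an interval with $\|u\|_{X(J)}\leq2\eta$. Strichartz and \eqref{nl1} give $\|u\|_{\dot S^s(J)}\lesssim E+\eta^p\|u\|_{\dot S^s(J)}$. This norm is finite by Corollary~\ref{approx}, so
\begin{equation}\label{short}
\|u\|_{\dot S^s(J)}\lesssim E\qquad\text{and}\qquad\|F(u)\|_{Y^q(J)}\lesssim\eta^pE=c\eta.
\end{equation}

Divide $K$ into finitely many consecutive intervals $I_j$ with $\|u\|_{X(I_j)}\leq\eta$, where equality holds for all but at most one $j$. Let $u^\pm(t)=e^{i(t-T_\pm)\Delta}u(T_\pm)$. Following \cite{Tao}, we call $I_j$ \emph{unexceptional} if
$$\|u\|_{X(I_j)}=\eta\qquad\text{and}\qquad\|u^\pm\|_{X(I_j)}\leq\tfrac\eta4\quad\text{for both signs},$$
and \emph{exceptional} otherwise. Since $\|u^\pm\|_{X(\R)}\lesssim E$, the number of exceptional intervals is at most $1+C(E/\eta)^q\lesssim_E1$.

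\begin{lemma}[Lower bound]\label{lower}
Suppose that $I_j$ is unexceptional and is not the last interval. If $u=v+w$ on $I_j$ and $\|v\|_{X(I_j)}\leq\frac\eta4$, then
$$|I_{j+1}|^{s/2}\lesssim_E\|w\|_{Z(I_j)}.$$
\end{lemma}

\begin{proof}
Let $t_*$ be the right endpoint of $I_{j+1}$. For $t\in I_j$, the Duhamel formula from time $T_+$ reads $u=u^++u_{\rm near}+u_{\rm far}$, where
$$u_{\rm near}(t)=i\int_t^{t_*}e^{i(t-\tau)\Delta}F(u(\tau))\,d\tau,\qquad u_{\rm far}(t)=i\int_{t_*}^{T_+}e^{i(t-\tau)\Delta}F(u(\tau))\,d\tau.$$
By Strichartz and \eqref{short} with $J=I_j\cup I_{j+1}$, we have $\|u_{\rm near}\|_{X(I_j)}\leq\frac\eta4$, provided $c$ is small. In the second integral $\tau-t\geq|I_{j+1}|$, so \eqref{decay} and $s<1$ give
$$\|u_{\rm far}\|_{L_t^\infty L_x^\rho(I_j)}\lesssim_E|I_{j+1}|^{s-1}.$$
At each point we may use either of our two decompositions of $u$. Hence
$$|u|\leq|v|+|u^+|+|u_{\rm near}|+\min\{|w|,|u_{\rm far}|\}.$$
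The minimum is at most $|w|^\alpha|u_{\rm far}|^{1-\alpha}$. Taking norms in $X(I_j)$ and using \eqref{X holder}, we find
$$\tfrac\eta4\lesssim_E\|w\|_{Z(I_j)}^\alpha|I_{j+1}|^{-(1-s)(1-\alpha)}.$$
The lemma follows, since $(1-s)(1-\alpha)=\alpha s/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Consider a run of consecutive unexceptional intervals, and select one of minimal length. The construction above is invariant under time translation, scaling, and the reversal $u(t)\mapsto\bar u(-t)$, which exchanges the roles of $u^+$ and $u^-$. We may therefore assume that the selected interval is $I_0=[0,1]$, and that at least half of the other intervals of the run lie to its right. Label these $I_1,\dots,I_n$. Then $|I_j|\geq1$ for each $j$, and the run has at most $2n+1$ members.

Apply Corollary~\ref{split} on $[0,T_+]$ with $\delta=E^{-C_2}$, taking $C_2=C_2(d,p)$ large enough that $\|v\|_{X(I_*)}\leq\frac\eta4$. Clearly $I_0\subset I_*$. Suppose that $I_0,\dots,I_{l-1}\subset I_*$ for some $1\leq l\leq n$. By Lemma~\ref{lower},
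$$\sum_{j=1}^l|I_j|^{3s/2}\lesssim_E\sum_{j=0}^{l-1}\|w\|_{Z(I_j)}^3\leq\|w\|_{Z(I_*)}^3\lesssim_EN^{-3s}.$$
Since $|I_j|\geq1$, $N\leq1$, and $\frac12\leq s<1$, this implies
\begin{equation}\label{sum}
l\leq\sum_{j=1}^l|I_j|^{3/4}\leq AN^{-3},
\end{equation}
where $A\lesssim_E1$ does not depend on $C_2$. The right endpoint of $I_l$ is thus
$$1+\sum_{j=1}^l|I_j|\leq1+\Big(\sum_{j=1}^l|I_j|^{3/4}\Big)^{4/3}\leq(1+A^{4/3})N^{-4}\leq N^{-5},$$
provided $C_2$ is also so large that $\delta\leq(1+A^{4/3})^{-1}$. Hence $I_l\subset I_*$. By induction, \eqref{sum} holds for $l=n$. Recalling that $N\geq\delta^{4^L}$ and $L\leq E^{2+2C_2}$, we conclude that
$$n\leq A\,\delta^{-3\cdot4^L}\leq\exp\exp(E^C).$$

This bounds the length of every run. As there are $\lesssim_E1$ exceptional intervals, the total number of intervals obeys a bound of the same form. Summing the first estimate in \eqref{short} over these intervals completes the proof.
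\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K\subset I$ be a compact interval containing $0$. By Corollary~\ref{approx}, there are regular solutions $u_n\to u$ in $\dot S^s(K)$. For large $n$ they satisfy $\|u_n\|_{L_t^\infty\dot H_x^s(K)}\leq2E$. Applying Proposition~\ref{apriori}, sending $n\to\infty$, and exhausting $I$, we obtain
$$\|u\|_{\dot S^s(I)}\leq\exp\exp(E^C).$$
By \eqref{embedding}, this gives the stated bound for $S_I(u)$, after increasing $C$.

By \eqref{nl1}, we also have $F(u)\in Y^3(I)$. Since
$$\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{\dot H^s}\lesssim\|F(u)\|_{Y^3([t_1,t_2])},$$
the function $e^{-it\Delta}u(t)$ has a limit in $\dot H^s$ at each end of $I$. If an endpoint were finite, Proposition~\ref{lwp} would extend $u$ beyond it, contrary to maximality. Therefore $I=\R$ and $u$ scatters.
\end{proof}

\end{document}
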